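\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ex}{\mathbf e}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{TheoremX}{Theorem}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\title{The weight of long theta blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

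\begin{document}

\begin{abstract}
Gritsenko, Skoruppa and Zagier showed that the least weight of a holomorphic theta block of length $N$ lies between constant multiples of $\log N$ and $(\log N)^3$. We raise the lower bound to $(\log N)^{4/3}(\log\log N)^{-5/3}$. The same bound holds for the constant term of a non-negative cosine polynomial whose other coefficients are integers with absolute values adding up to $N$. The proof combines a rationality criterion for trigonometric polynomials with a vanishing theorem for linear recurrence sequences.
\end{abstract}

\maketitle

\part*{Introduction}

Write $\ex(x)=e^{2\pi ix}$, $q=\ex(\tau)$ and $\zeta=\ex(z)$, and let
\[
\vartheta(\tau,z)=\sum_{r\in\Z}\Big(\frac{-4}r\Big)q^{r^2/8}\zeta^{r/2},
\qquad
\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)
\]
be the functions of Jacobi and Dedekind. Put $\vartheta_a(\tau,z)=\vartheta(\tau,az)$. A \emph{theta quotient} of weight $k$ is a product
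\[
\phi=\eta^{2k}\prod_{a\ge1}(\vartheta_a/\eta)^{c_a}
\]
with integers $c_a$, almost all zero. We allow any real $k$, and we call $N=\sum|c_a|$ the \emph{length} of $\phi$. If all $c_a$ are non-negative, $\phi$ is a \emph{theta block}. Gritsenko, Skoruppa and Zagier \cite[Thms.~2.1 and~3.6]{GSZ} showed that a theta block is a holomorphic Jacobi form precisely when its order at infinity
\[
\ord(\phi,x)=\frac k{12}+\frac12\sum_{a\ge1}c_a\,\mathbb B(ax)
\]
is non-negative for all real $x$. Here $\mathbb B$ has period $1$ and equals $x^2-x+\frac16$ on $[0,1]$. For the lowest weight $\wt(N)$ of a holomorphic theta block of length $N\ge2$ they proved \cite[Thm.~4.3]{GSZ}
\begin{equation}\label{eq:old}
\log N\ll\wt(N)\ll(\log N)^3 .
\end{equation}
We improve the lower bound by a power of $\log N$.

\begin{MainTheorem}
Let $\phi$ be a theta quotient of weight $k$ and length $N\ge3$ whose order at infinity is non-negative. Then
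\[
k\gg\frac{(\log N)^{4/3}}{(\log\log N)^{5/3}} .
\]
In particular, the right-hand side is a lower bound for $\wt(N)$, up to a constant factor.
\end{MainTheorem}

Nothing is assumed about the size of the indices $a$, or about the signs and sizes of the $c_a$. The theorem does not close the gap in \eqref{eq:old}, and the true order of $\wt(N)$ remains open.

Both halves of \eqref{eq:old} come from the theory of non-negative cosine polynomials with integer coefficients. The upper bound rests on a construction of Belov and Konyagin \cite{BK}. They also proved the lower bound $(\log N)^2/\log\log N$ for the constant term, but only for polynomials with monotone coefficients. The lower bound in \eqref{eq:old}, which uses a lemma of Radchenko, rests on Littlewood's conjecture, proved by Konyagin \cite{Kon} and by McGehee, Pigno and Smith \cite{MPS}. For sums of cosines with distinct frequencies, polynomial lower bounds were found by Bedert \cite{Bed} and by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}; by \cite{BK} such bounds fail once arbitrary multiplicities are allowed. Recently Alsalem \cite{Als1,Als2} determined the sharp constant in Littlewood's problem and described the integer polynomials with $L^1$-norm at most $K\log N$ for fixed $K$. Here we have to let $K$ grow like a power of $\log N$. As far as we know, $\log N$ was until now the best known order for a lower bound, both for $\wt(N)$ and in the unrestricted cosine problem.

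The idea of the proof is that a long progression of frequencies makes a trigonometric polynomial look like a function with a simple pole, and a function changes sign at a simple pole. In Part~I we extract from $\phi$ a polynomial $g$ which has many terms but whose typical size $B$ is only about $k/\log N$. In Part~II we show that $g$ is a quotient of two polynomials whose frequencies lie in a generalized progression of size $\exp(B^{3+o(1)})$. In Part~III we show that positivity rules out poles. In Part~IV we deduce that $\log N\le B^{3+o(1)}$, which gives the theorem.

Several of the tools are borrowed. Damping by an outer function goes back to \cite{MPS}. The particular outer function used here, and the selection of a range of heights carrying little mass, also appear in \cite{Als1,Als2}. Proving rationality by showing that an integer determinant is smaller than $1$ is the method of P\'olya and Carlson \cite{Car}. Lemma~\ref{lem:chang} is a relative of Chang's lemma \cite{Cha}, and Lemma~\ref{lem:model} is a size reduction of a familiar kind (cf.\ \cite{FT}).

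All implied constants are absolute. Integrals without limits are over $\R/\Z$, and $\|x\|$ is the distance from a real number $x$ to $\Z$. We write $\ex_a(x)=\ex(ax)$, $\hat f(a)=\int f\ex_{-a}$ and $\spec f=\{a:\hat f(a)\ne0\}$. A trigonometric polynomial is \emph{integral} if all $\hat f(a)$ are integers.

\part*{Part I: Reduction}

\section{The order function as a trigonometric sum}\label{sec:reduction}

Fix $\phi$ as in the Main Theorem and put $f=\sum_a c_a(\ex_a+\ex_{-a})$. By the Fourier expansion $\mathbb B(x)=\pi^{-2}\sum_{n\ge1} n^{-2}\cos2\pi nx$, the hypothesis reads
\begin{equation}\label{eq:F}
F(x):=4\pi^2\ord(\phi,x)=\sum_{n\ge1}\frac{2k+f(nx)}{n^2}\ge0 .
\end{equation}
In particular $k\ge0$. M\"obius inversion gives $2k+f(x)=\sum\mu(n)n^{-2}F(nx)$. Let $\gamma_n$ be $n^{-2}$ times the number of divisors of $n$, so that $\sum\gamma_n<3$. Using $|\mu(n)|\le1$ and $F\ge0$ we obtain
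\begin{equation}\label{eq:major}
|f(x)|\le 8k+\sum_{n\ge1}\gamma_nf(nx),
\qquad\text{whence}\qquad 1\le\|f\|_1\le8k .
\end{equation}
We may therefore assume that $N$ is large. We set
\[
L=\log N,\qquad \Lambda=L^7,
\]
and we may also assume that $k\le L^2$. We first make the indices $a$ reasonably small.

\begin{Lemma}\label{lem:model}
The indices $a$ with $c_a\ne0$ can be replaced by distinct positive integers of size $\exp(O(L^6))$, with the same exponents $c_a$, so that \eqref{eq:F} holds with $k+2$ in place of~$k$.
\end{Lemma}

\begin{proof}
Among the indices choose a maximal set $u_1,\dots,u_d$ which satisfies no non-trivial relation with coefficients $0,\pm1$. Every index is then a combination of the $u_i$ with coefficients $0,\pm1$. Rudin's inequality \cite[Lemma~4.33]{TV} states that $\|\sum\pm\ex_{u_i}\|_p\ll\sqrt{pd}$ for $p\ge2$. For $p=L$ we have $\|f\|_{p/(p-1)}\ll k$, since $|f|\le2N$. Hence $d\le\sum|c_{u_i}|\ll k\sqrt{Ld}$, that is, $d\ll L^5$.

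Consider the integral linear forms in $d$ variables with coefficients bounded by $R=N^4$. Those which vanish at $u=(u_i)$ define a subspace containing $u$. By Cramer's rule it is spanned by at most $d$ integer vectors with entries bounded by $(dR)^d$. Some combination $u'$ of these vectors, with integer coefficients between $1$ and $(2R+1)^d$, is a zero of none of the other forms. Replace $u$ by $u'$ in the expression of each index. The new indices have size $\exp(O(L^6))$, and they satisfy exactly the same relations $\sum n_aa=0$ with $\sum|n_a|\le N^4$ as the old ones. In particular they are non-zero and distinct up to sign, and their signs do not affect $f$.

Put $\Psi(x)=4N-\sum_{n\le N}n^{-2}f(nx)$, and let $\Psi_1$ be the same function formed with the new indices. Both are non-negative, and $\int\Psi_1^r=\int\Psi^r$ for $r=N^3$. A non-negative trigonometric polynomial of degree $m$ is at most $2m+1$ times its mean. Applied to $\Psi_1^r$ this gives $\max\Psi_1\le(1+N^{-2})\max\Psi\le\max\Psi+1$. The terms $n^{-2}f(nx)$ with $n>N$ add up to at most $2$ in absolute value. So the minimum of $\sum n^{-2}f(nx)$ has dropped by at most $5$, which is less than $4\sum n^{-2}$.
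\end{proof}

From now on $f$ and $k$ denote the data furnished by the lemma. Thus \eqref{eq:F} and \eqref{eq:major} hold, and $k\le2L^2$. Let $B_0\ge4$ be the absolute constant of Theorem~\ref{thm:rational} below.

\begin{Proposition}\label{prop:g}
There are an even integral trigonometric polynomial $g$ and a number $B$ with $B_0\le B\ll1+kL^{-1}\log L$ such that:
\begin{enumerate}
\item $\deg g\le\exp(O(L^6))$, $\|g\|_1\ll L^2$ and $N^{1/5}\le|\spec g|\le2N+1$.
\item $\int\log(1+|g|/B^4)\le B^{-3}$.
\item $\int\big(|g(x)|-\Lambda-\sum_{n\le\Lambda^{10}}\gamma_ng(nx)\big)_+dx\le\Lambda^{-9}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $[f]_t=\max(-t,\min(f,t))$ and $A=\Lambda^{20}$. As $t$ runs through the powers of $A^2$, the norms $\|[f]_{tA^2}-[f]_t\|_1$ add up to at most $8k$. So there is a $t\ge1$ with $tA^2\le N^{1/4}$ for which the decomposition
\[
f=f_1+f_2+f_3,\qquad f_1=[f]_t,\quad f_2=[f]_{tA^2}-[f]_t,
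\]
satisfies $\|f_2\|_1\ll kL^{-1}\log L$. Put $B=B_0+\|f_2\|_1$, so that $B\le L^2$.

For a prime $Q$ and a periodic function $\varphi$ let
\[
\varphi^{(Q)}(x)=\frac1Q\sum_{b\bmod Q}\varphi\Big(\frac{x+b}Q\Big).
\]
Its Fourier coefficients are the $\hat\varphi(Qa)$. We have $\|f_1\|_2^2\le8kt$, and since $f_1$ is Lipschitz with constant $e^\Lambda$, we have $\sum_{|a|>e^\Lambda}|\hat f_1(a)|^2\le1$. There are $\gg tA/L$ primes in $[tA,2tA]$, and an integer $a$ with $0<|a|\le e^\Lambda$ is divisible by at most $\Lambda$ of them. By averaging, one of these primes $Q$ satisfies $\|f_1^{(Q)}-\hat f_1(0)\|_2\le2$. Let $m$ be an integer nearest to $\hat f_1(0)$, so that $|m|\le8k+1$, and put $g=f^{(Q)}-m$.

Then $\|g-f_3^{(Q)}\|_1\le3+\|f_2\|_1\le B-1$. The function $f_3^{(Q)}$ vanishes outside a set of measure at most $8kQ/(tA^2)\le16k/A$, and $|g|\le3N$ everywhere. So the integral in (2) is at most $(B-1)B^{-4}+O(kL/A)\le B^{-3}$.

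For (3) apply the positive operator $\varphi\mapsto\varphi^{(Q)}$ to \eqref{eq:major}. If $Q\nmid n$, it takes $f(nx)$ to $f^{(Q)}(nx)$. The terms with $n>\Lambda^{10}$ have total $L^1$-norm $O(k\Lambda^{-10}\log\Lambda)$, and $8k+4|m|\le\Lambda$. This proves (3).

In (1) only the lower bound needs proof. We have $\|f\|_\infty\ge\|f\|_2\ge\sqrt N$, so the inversion formula gives $\max F\ge\frac13\|f\|_\infty$. Since $F\ge0$,
\[
\frac{\|f\|_\infty}{3Q}\le\max F^{(Q)}\le4k+2\|f^{(Q)}\|_\infty+\frac{2\|f\|_\infty}{Q^2}.
\]
As $Q\le N^{1/4}$, it follows that $\|f^{(Q)}\|_\infty\gg N^{1/4}$. But the coefficients of $f^{(Q)}$ are bounded by $8k$.
\end{proof}

\part*{Part II: Rationality}

\section{A rationality criterion}

In this part we draw a structural conclusion from property (2) alone.

\begin{Definition}
A \emph{box} of rank $D$ and height $H\in\Z_{\ge1}$ is a set
\[
\cP=\{n_1t_1+\dots+n_Dt_D:\ n_i\in\Z,\ |n_i|\le H\}
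\]
with given integers $t_i$, its \emph{generators}. The $j$-fold sumset $j\cP$ is the box with the same generators and height $jH$.
\end{Definition}

\begin{Theorem}\label{thm:rational}
There is a constant $B_0$ with the following property. Let $B\ge B_0$, and let $g$ be an integral trigonometric polynomial with $\int\log(1+|g|/B^4)\le B^{-3}$. Then there is an integral trigonometric polynomial $p\ne0$ such that $\spec p$ and $\spec(pg)$ lie in one box of rank $O(B^2\log B)$ and height $\exp(O(B\log B))$.
\end{Theorem}

\begin{Remark}
The bounds do not depend on the number of terms of $g$. The basic example is $g=\sum_{0\le a<n}\ex_a$, where $p=1-\ex_1$ and $pg=1-\ex_n$.
\end{Remark}

The proof occupies this section and the next two. Throughout, $B$ is large and
\[
h=B^4,\qquad G=\lfloor B^3/3\rfloor .
\]
Let $U$ be the outer function with $\hat U(0)=1$ whose modulus is proportional to $(1+|g|^2/h^2)^{-1/2}$. By the Fej\'er--Riesz theorem it is the reciprocal of a real polynomial in $\ex(x)$ without zeros in the closed unit disc. In particular $\hat U(s)=0$ for $s<0$. By Jensen's formula the factor of proportionality is $\exp(\frac12\int\log(1+|g|^2/h^2))\le\exp(B^{-3})$. Put $v=Ug$. Since $\min(t,1)\le\log(1+t)/\log2$, we find
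\begin{equation}\label{eq:U}
\sum_{s>0}|\hat U(s)|^2\le\frac1G,\qquad\|v\|_1\le2B,\qquad\|v\|_\infty\le2h .
\end{equation}

For a matrix $E$ with $n$ columns we denote by $\vol(E)=\det(E^*E)^{1/2}$ the product of its $n$ singular values, and by $\|E\|_*$ their sum, the trace norm. The trace norm is at most $\sqrt n$ times the Hilbert--Schmidt norm. The integrality of $g$ enters through the following lemma.

\begin{Lemma}\label{lem:lower}
Let $X,Y\subset\Z$ with $|X|=n<\infty$. Suppose that no integral $p\ne0$ satisfies $\spec p\subset X$ and $\spec(pg)\subset Y$. Then there are a finite set $S\subset\Z$ and positive integers $\omega_a$ $(a\in S)$, with $\sum\omega_a=Gn$ and with $\omega_a=1$ for $a\in S\cap Y$, such that the matrix
\[
E=\big(\omega_a^{1/2}\,\hat v(a-b)\big)_{a\in S,\,b\in X}
\]
has $\vol(E)\ge(\sqrt G/e)^n$.
\end{Lemma}

\begin{proof}
Put $r_a=(\hat g(a-b))_{b\in X}\in\Z^X$. List the non-zero $r_a$ by increasing $a$, once if $a\in Y$ and $G$ times otherwise. Deal them into $G$ piles: each vector goes into the first pile whose span does not yet contain it, and is discarded if there is no such pile. At every moment the spans of the piles form a decreasing chain. If $a\notin Y$, then $r_a$ lies in the span of the last pile once its $G$ copies have been dealt. By hypothesis these $r_a$ span $\Q^X$. So in the end every pile is a basis. Let $\omega_a$ be the number of piles which received the index $a$, and let $S=\{a:\omega_a>0\}$.

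Let $w_1,\dots,w_n$ be the vectors of the last pile, and let $a_1<\dots<a_n$ be their indices. Put $\Delta=|\det(w_1,\dots,w_n)|$, and let $W_j$ be the real span of $w_1,\dots,w_j$. By construction,
\begin{equation}\label{eq:discard}
r_a\in W_{j-1}\qquad(a\le a_j,\ a\notin S).
\end{equation}
Say that $y\in\R^S$ is \emph{of type $j$} if $y(a)=0$ for $a>a_j$ and $\sum y(a)r_a\equiv w_j\bmod W_{j-1}$. The coordinate vector of $w_j$ with respect to the $l$th pile is of type $j$. Since the pile has a non-zero integer determinant, these $n$ coordinate vectors span a parallelepiped of volume at most $\Delta$. Gram--Schmidt orthogonalization, without normalization, preserves their types. So we get vectors $z_{lj}$ of type $j$, supported on the indices of the $l$th pile, with $\prod_j|z_{lj}|\le\Delta$.

For fixed $j$ let $y_j=\sum_l\lambda_lz_{lj}$, where the $\lambda_l$ are proportional to $|z_{lj}|^{-2}$ and add up to $1$. Then $y_j$ is of type $j$. By the Cauchy--Schwarz inequality and the inequality of the means,
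\[
\sum_{a\in S}\frac{y_j(a)^2}{\omega_a}\le\sum_l\lambda_l^2|z_{lj}|^2
=\Big(\sum_l|z_{lj}|^{-2}\Big)^{-1}\le\frac1G\prod_l|z_{lj}|^{2/G}.
\]
Thus the vectors $y_j'=(\omega_a^{-1/2}y_j(a))_a$ satisfy $\prod_j|y'_j|\le G^{-n/2}\Delta$.

The matrix $T=\big((\omega_a/\omega_{a'})^{1/2}\hat U(a-a')\big)_{a,a'\in S}$ is lower triangular with ones on the diagonal. By \eqref{eq:U} its singular values $s_i$ satisfy
\[
\sum_i(s_i^2-1-\log s_i^2)=\sum_{a\ne a'}|T_{aa'}|^2\le\frac1G\sum_a\omega_a=n .
\]
Every term on the left is non-negative and exceeds $-\log s_i^2-1$. So the product of any $n$ of the $s_i^{-1}$ is at most $e^n$. The vectors $x_j=(T^t)^{-1}y'_j$ therefore span a parallelepiped of volume at most $e^nG^{-n/2}\Delta$.

Finally, $x_j(a)=0$ for $a>a_j$, and the row of $E$ with index $a$ is $\omega_a^{1/2}\sum_{a'\le a}\hat U(a-a')r_{a'}$. With \eqref{eq:discard} this gives $E^tx_j\equiv\sum_{a\in S}y_j(a)r_a\equiv w_j\bmod W_{j-1}$. Hence
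\[
\Delta=|\det(E^tx_1,\dots,E^tx_n)|\le\vol(E)\,e^nG^{-n/2}\Delta .\qedhere
\]
\end{proof}

In the opposite direction we shall use the following estimate, here and again in Part~III.

\begin{Lemma}\label{lem:upper}
Let $E$ have $n$ columns, and let $\|E\|_*\le An$. Suppose that $E$ is the sum of a matrix of rank at most $\theta n$ and a matrix of trace norm at most $A'n$, where $\theta<1$ and $A'\le A$. Then $\vol(E)^{1/n}\le2A^\theta A'^{\,1-\theta}$.
\end{Lemma}

\begin{proof}
Let $r=\lfloor\theta n\rfloor$. The $r$ largest singular values add up to at most $An$, and the others to at most $A'n$. So $\vol(E)\le(An/r)^r(A'n/(n-r))^{n-r}\le2^nA^rA'^{\,n-r}$.
\end{proof}

\section{Kernels and their energy}

We shall find $X$ and $Y$ by an energy increment argument. Put
\[
\delta=B^{-20},\qquad R=\lceil B^{10}\rceil,\qquad K=12B\log B .
\]
A \emph{kernel} is a non-negative trigonometric polynomial of mean $1$.

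Let $\cP$ be a box of rank $D\le B^3$. Since $j\cP$ is covered by $j^D$ translates of $\cP$, there is a $j\le B^{25}$ with $|(j+1)\cP|\le(1+\delta)|j\cP|$. We fix such a $j$ and put $\cP^\sharp=j\cP$. Then
\begin{equation}\label{eq:folner}
|\cP^\sharp\setminus(\cP^\sharp+s)|\le\delta|\cP^\sharp|\qquad(s\in\cP).
\end{equation}
Hence $\kappa_\cP=|\cP^\sharp|^{-1}\big|\sum_{b\in\cP^\sharp}\ex_b\big|^2$ is a kernel with spectrum in $2\cP^\sharp$, and $|\hat\kappa_\cP-1|\le\delta$ on~$\cP$.

Let $v_1,\dots,v_4\ge0$ be the positive and negative parts of $\operatorname{Re}v$ and $\operatorname{Im}v$, and let $u$ be their sum. Then $|v|\le u\le3h$ and $\int u\le3B$. We define the \emph{energy} of a kernel $\kappa$ by
\[
\Phi(\kappa)=\sum_{i=1}^4\int\psi(v_i*\kappa),\qquad\psi(t)=\frac{t^2}{K+t}.
\]
It lies between $0$ and $3B$. On $[0,\infty)$ both $\psi'$ and $\psi''$ take values in $[0,1]$, and
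\begin{equation}\label{eq:psi}
\psi(t)=\psi(s)+\psi'(s)(t-s)+\frac{K^2(t-s)^2}{(K+t)(K+s)^2}.
\end{equation}
We also put
\[
w_\kappa(x)=\int_{\{y:\ (u*\kappa)(x+y)>K\}}\kappa(y)\,dy .
\]
This function satisfies $0\le w_\kappa\le1$, $\spec w_\kappa\subset\spec\kappa$ and $\int w_\kappa\le3B/K$.

\begin{Lemma}\label{lem:refine}
Let $\kappa,\kappa'$ be kernels with $|\hat\kappa'-1|\le\delta$ on $\spec\kappa$. Let $Z$ be the set where $w_\kappa\le\frac12$ and $u*\kappa'>8K$. Then
\[
\Phi(\kappa')-\Phi(\kappa)\ge\frac1{192}\int_Zu*\kappa'-B^{-2}.
\]
\end{Lemma}

\begin{proof}
Take $t=(v_i*\kappa')(x)$ and $s=(v_i*\kappa)(x+y)$ in \eqref{eq:psi}, integrate against $\kappa(y)\,dx\,dy$, and sum over $i$. In absolute value the linear terms contribute at most
\[
\sum_i\|v_i*\kappa'*\kappa-v_i*\kappa\|_2\le12\delta h\le B^{-2}.
\]
Let $x\in Z$, and choose $i$ with $t\ge\frac14(u*\kappa')(x)>2K$. On a set of $y$ of $\kappa$-measure at least $\frac12$ we have $s\le K$, and there the last term of \eqref{eq:psi} is at least $t/24$.
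\end{proof}

\begin{Lemma}\label{lem:chang}
Let $\kappa$ be a kernel with spectrum in a box $\cP$, and let $a\notin R\cP$. Then $\kappa\cdot(1+\operatorname{Re}\ex_a)$ and $\kappa\cdot(1+\operatorname{Im}\ex_a)$ are kernels with the same Fourier coefficients on $\cP$ as $\kappa$. One of them, say $\kappa'$, satisfies
\[
\int_{\{u*\kappa\le8K\}}|v*(\kappa\ex_a)|^2\ll K\big(\Phi(\kappa')-\Phi(\kappa)+B^{-2}\big).
\]
\end{Lemma}

\begin{proof}
The first statement holds because $a\notin2\cP$. Put $d_i=v_i*(\kappa\ex_a)$. Then $|d_i|\le v_i*\kappa$ and $\spec d_i\subset a+\cP$. For the two choices of $\kappa'$ the difference $v_i*\kappa'-v_i*\kappa$ equals $\operatorname{Re}d_i$ and $\operatorname{Im}d_i$ respectively. Apply \eqref{eq:psi} with $t=v_i*\kappa'$ and $s=v_i*\kappa$.

By Jackson's theorem, $\psi'$ differs on $[0,3h]$ by $O(h/R)$ from a polynomial of degree less than $R$. Such a polynomial in $v_i*\kappa$ has its spectrum in $(R-1)\cP$, so it is orthogonal to $d_i$. The linear terms therefore contribute $O(hB/R)=O(B^{-5})$. Where $u*\kappa\le8K$ we have $s\le8K$ and $t\le16K$, and the last term of \eqref{eq:psi} is $\gg(t-s)^2/K$. Now add the results for the two kernels and use $|v*(\kappa\ex_a)|\le\sum|d_i|$.
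\end{proof}

\section{Proof of Theorem~\ref{thm:rational}}

Let $\sigma>0$ be a small absolute constant, to be fixed at the end, and let $B$ be large in terms of $\sigma$. The construction proceeds in rounds. A round starts from a kernel $\kappa_0$ with spectrum in a box $\cP_0$; in the first round $\kappa_0=1$ and $\cP_0=\{0\}$, of rank $0$ and height $1$.
\begin{enumerate}
\item Put $X=\cP_0^\sharp$, $\kappa=\kappa_X$ and $\cP=2X^\sharp$.
\item As long as there is an $a\notin R\cP$ for which one of the kernels $\kappa'$ of Lemma~\ref{lem:chang} has $\Phi(\kappa')\ge\Phi(\kappa)+\sigma^2/K$, replace $\kappa$ by $\kappa'$ and adjoin $a$ to the generators of $\cP$. Call the final kernel and box $\kappa_1$ and $\cP_1$.
\item Put $Y=R\cP_1$, $\kappa_2=\kappa_{2Y}$ and $\cP_2=2(2Y)^\sharp$. If $\Phi(\kappa_2)>\Phi(\kappa_0)+\sigma$, start a new round from $\kappa_2$ and $\cP_2$. Otherwise stop.
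\end{enumerate}
There are at most $3B/\sigma+1$ rounds. By Lemma~\ref{lem:refine} the energy drops by at most $B^{-2}$ in each of the steps (1) and (3). So altogether at most $(3B+1)K/\sigma^2$ generators are adjoined. In particular the rank stays below $B^3$, as the definition of $\cP^\sharp$ requires. Each round multiplies the height by at most $B^{100}$. Thus the boxes $X\subset Y$ of the last round have the rank and height stated in the theorem.

Assume that there is no integral $p\ne0$ with $\spec p\subset X$ and $\spec(pg)\subset Y$. Let $n=|X|$, and let $E$ be the matrix of Lemma~\ref{lem:lower}. We shall show that $E$ is close to a matrix of small rank.

Write $w=w_{\kappa_0}$, and for $i=1,2$ write $u_i=u*\kappa_i$ and $Z_i=\{w\le\frac12,\ u_i>8K\}$. We have $|\hat\kappa_i-1|\le\delta$ on $X$ and $\Phi(\kappa_i)\le\Phi(\kappa_0)+2\sigma$. So Lemmas~\ref{lem:refine} and~\ref{lem:chang} give
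\begin{equation}\label{eq:stop}
\int_{Z_i}u_i\ll\sigma,\qquad
\int_{\{u_1\le8K\}}|v*(\kappa_1\ex_a)|^2\ll\sigma^2\quad(a\notin Y).
\end{equation}
Split $S$ into $S_1=S\setminus Y$ and $S_2=S\cap Y$, and put
\[
\rho_a=\ex_{-a}\cdot\big(v*(\kappa_1\ex_a)\big)\quad(a\in S_1),
\qquad
\rho_a=\ex_{-a}\cdot(v*\kappa_2)\quad(a\in S_2).
\]
Then $|\rho_a|\le u_i$ for $a\in S_i$. For $b\in X$ the integral $\int\rho_a\ex_b$ equals $\hat v(a-b)$ times $\hat\kappa_1(-b)$ or $\hat\kappa_2(a-b)$ respectively, and this factor is within $\delta$ of $1$. Let $\xi_x=(\ex(bx))_{b\in X}$, and let $E'$ be the matrix with rows $\omega_a^{1/2}\int\rho_a(x)\xi_x\,dx$. By Bessel's inequality, $\|E-E'\|_*\le2\delta h\sqrt G\,n$.

The matrix $T=\int w(x)\xi_x\xi_x^*\,dx$ is positive semidefinite, with trace at most $3Bn/K$. Let $\Pi$ be the orthogonal projection onto the sum of its eigenspaces with eigenvalue at most $\frac14$. Then $1-\Pi$ has rank at most $n/\log B$. Since $\spec w\subset\cP_0$, we obtain from \eqref{eq:folner}
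\[
\int|T\xi_x-w(x)\xi_x|^2dx=\sum_s|\hat w(s)|^2\,|X\setminus(X-s)|\le\delta n .
\]
If $w(x)>\frac12$, then $|\Pi\xi_x|\le4|T\xi_x-w(x)\xi_x|$. Hence
\begin{equation}\label{eq:Pi}
\int_{\{w>1/2\}}|\Pi\xi_x|\,dx\le4\sqrt{\delta n}.
\end{equation}

Let $E''$ have the rows $\omega_a^{1/2}\int\rho_a(x)\,\Pi\xi_x\,dx$. Then $E'-E''$ has rank at most $n/\log B$. To estimate $\|E''\|_*$ we treat the rows in $S_1$ and in $S_2$ separately. For fixed $x$ the integrands of the rows in $S_i$ form a matrix of rank at most one, whose trace norm is at most $u_i(x)\sqrt{Gn}\,|\Pi\xi_x|$. We split the range of integration into three sets.
\begin{itemize}
\item By \eqref{eq:Pi}, the set where $w>\frac12$ contributes at most $12h\sqrt\delta\sqrt G\,n$.
\item By \eqref{eq:stop}, the set $Z_i$ contributes $O(\sigma\sqrt G\,n)$.
\item On the remaining set we have $u_i\le8K$. Here we use the Hilbert--Schmidt norm, which does not decrease if $\Pi$ is omitted. For $i=1$, Bessel's inequality and \eqref{eq:stop} show that the row $a$ has length $O(\sigma\omega_a^{1/2})$. For $i=2$ all $\omega_a$ equal $1$, and Bessel's inequality shows that each column has length at most $8K\le\sigma\sqrt G$. In both cases the trace norm is $O(\sigma\sqrt G\,n)$.
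\end{itemize}
Thus $E$ is the sum of a matrix of rank at most $n/\log B$ and a matrix of trace norm $O(\sigma\sqrt G\,n)$. Writing $E$ itself as an integral of matrices of rank one, we see that $\|E\|_*\le\|v\|_1\sqrt G\,n\le2B\sqrt G\,n$. Since $(2B)^{1/\log B}$ is bounded, Lemma~\ref{lem:upper} yields $\vol(E)^{1/n}\ll\sqrt{\sigma G}$. For sufficiently small $\sigma$ this contradicts Lemma~\ref{lem:lower}, and the theorem is proved.\qed

\part*{Part III: Positivity}

\section{A vanishing theorem for recurrence sequences}

This part is independent of the previous ones except for Lemma~\ref{lem:upper}. Let $\Lambda$ be sufficiently large, put $\eps=\Lambda^{-300}$, and let $M$ be a prime with $\eps^{-1}\le M\le e^\Lambda$. We write $\E$ for the mean over $x\in\frac1M\Z/\Z$. To an even function $c:\Z\to\Z$ of period $M$ we associate the real functions
\[
C(x)=\sum_{a\bmod M}c(a)\ex(ax),\qquad C^*(x)=\Lambda+\sum_{\nu\le\Lambda^{10}}\gamma_\nu C(\nu x)
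\]
on $\frac1M\Z/\Z$.

\begin{Theorem}\label{thm:vanish}
Suppose that $c$ is non-zero on at most $\eps M$ residue classes, and that
\[
\E|C|\le\Lambda,\qquad\E(|C|-C^*)_+\le\Lambda^{-8}.
\]
Suppose also that there is a non-zero $p:\Z\to\Z$, supported in $[-\eps M,\eps M]$, such that $(p*c)(a)=0$ whenever $\|a/M\|>\eps$. Then $c(a)=0$ whenever $\|a/M\|>2\eps$.
\end{Theorem}

We prepare the proof here and complete it in the next section. Note that $|c|\le\Lambda$. On the interval $W=(2\eps M,(1-2\eps)M)$ the function $c$ agrees with a linear recurrence sequence $J:\Z\to\Q$ of order at most $2\eps M$. We assume that $J\ne0$ and seek a contradiction.

Let $P\in\Z[z]$ be a primitive polynomial of least degree $n$ whose coefficient sequence annihilates $J$ under convolution. Then $P(0)\ne0$, every polynomial annihilating $J$ is a multiple of $P$, and all the Hankel matrices $(J(a+i+j))_{0\le i,j<n}$ are non-singular. In particular $J$ does not have $n$ consecutive zeros. By the assumption on the support of $c$ we conclude that
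\begin{equation}\label{eq:n}
1/(3\eps)\le n\le2\eps M .
\end{equation}
Let $\cM(P)=\exp\int\log|P(\ex(x))|\,dx$ denote the Mahler measure. We need the following weak form of Dobrowolski's bound.

\begin{TheoremX}[\cite{Dob}]
If an irreducible polynomial in $\Z[z]$ of degree $m\ge1$ is, up to sign, neither $z$ nor cyclotomic, then the logarithm of its Mahler measure is $\gg(\log2m)^{-3}$.
\end{TheoremX}

\begin{Lemma}
All roots of $P$ are roots of unity.
\end{Lemma}

\begin{proof}
Let $T=\lfloor M/2\rfloor$. By Gauss's lemma the polynomials $z^jP$ $(0\le j<T-n)$ span a primitive sublattice of $\Z^T$. Their Gram--Schmidt vectors are products of $P$ with monic polynomials, so each has length at least $\cM(P)$. A primitive sublattice has the same covolume as its orthogonal lattice. The latter has rank $n$ and contains $n$ independent vectors $(J(a-b))_{0\le b<T}$ with all $a-b$ in $W$. Hence $\cM(P)^{T-n}\le(\Lambda\sqrt T)^n$, and so $\log\cM(P)\ll\eps\Lambda$. A non-cyclotomic factor would give $\log\cM(P)\gg\Lambda^{-3}$.
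\end{proof}

We call $\alpha\in\Q/\Z$ a root of a polynomial if $\ex(\alpha)$ is one. Then
\begin{equation}\label{eq:J}
J(a)=\sum_\alpha J_\alpha(a)\,\ex(-\alpha a),
\end{equation}
where $\alpha$ runs through the distinct roots of $P$, and $J_\alpha$ is a polynomial of degree less than the multiplicity of $\alpha$. To take account of the dilates occurring in $C^*$ we put
\[
\widetilde P(z)=\prod_{\nu\le\Lambda^{10}}P(z^\nu),\qquad S=\Lambda^{24}n .
\]
Thus $\deg\widetilde P\le\Lambda^{20}n<M$.

\begin{Definition}
A root $\alpha$ of $P$ is \emph{good} if it has the following properties:
\begin{enumerate}
\item[(a)] Its multiplicity in $P$ is less than $\Lambda^3$.
\item[(b)] Its multiplicity in $\widetilde P$ is at most $\Lambda^{24}$.
\item[(c)] $\sum_{\beta\ne\alpha}\|\alpha-\beta\|^{-1}\le S$, where $\beta$ runs through the roots of $\widetilde P$ with multiplicity.
\item[(d)] $\|M\alpha\|\ge1/\Lambda$.
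\end{enumerate}
\end{Definition}

\begin{Lemma}\label{lem:good}
The roots of $P$ which are not good have total multiplicity at most $n/6$.
\end{Lemma}

\begin{proof}
We show that each condition removes $O(n\Lambda^{-1}\log\Lambda)$ further roots.

(a) Let $T=4\lceil\Lambda\rceil n$, so that $2^T>(2\Lambda T+1)^n$. By the pigeonhole principle there is a polynomial $P_1\ne0$ of degree less than $T$, with coefficients $0,\pm1$, whose convolution with $J$ vanishes at $n$ consecutive points. It then vanishes identically, so $P\mid P_1$. The entire function $\varphi(z)=P_1(\ex(z))/T$ satisfies $|\varphi(z)|\le e^{2\pi T|\operatorname{Im}z|}$ and $\int\log|\varphi|\ge-\log T\ge-\Lambda$.

Put $\rho=\Lambda^3/(100T)$. For real $x$ let $m(x)$ count, with multiplicity, the points of $[x-\rho,x+\rho]$ which are roots violating (a). Jensen's formula on the circle of radius $2\rho$ about $x$ gives $m(x)\log2\le4\pi T\rho-\log|\varphi(x)|$. Since $m(x)$ is either $0$ or at least $\Lambda^3$, it follows that $m(x)\le-2\log|\varphi(x)|$. Integrating, we see that at most $\Lambda/\rho\ll n/\Lambda$ roots violate (a).

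(b) At most $n\Lambda^{-4}$ distinct roots violate (b). Those which satisfy (a) have total multiplicity at most $n/\Lambda$.

(c) A cyclotomic factor of $\widetilde P$ has degree at most $e^\Lambda$. So the order $q$ of its roots is $O(\log\Lambda)$ times its degree. The differences $\alpha-\beta$ with $\alpha\in\frac1q\Z/\Z$ and $\beta\in\frac1{q'}\Z/\Z$ cover a cyclic group evenly. Hence the sum of $\|\alpha-\beta\|^{-1}$ over those pairs with $\alpha\ne\beta$ is $O(qq'\log2qq')$. Adding over all pairs of factors of $P$ and $\widetilde P$, we find that the sums in (c) have total $O(n^2\Lambda^{21}\log^2\Lambda)$. So $O(n/\Lambda)$ of them exceed $S$.

(d) The order $q$ of a root of $P$ is prime to $M$, because $n<M-1$. So multiplication by $M$ permutes the roots of order $q$. For $q>1$ at most $2q/\Lambda$ of them violate (d), which is a proportion $O(\Lambda^{-1}\log\Lambda)$. If the root $0$ satisfies (a), its multiplicity is at most $n/\Lambda$ by \eqref{eq:n}.
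\end{proof}

\section{Proof of Theorem~\ref{thm:vanish}}

Put $T_1=\lceil\sqrt\eps M\rceil$ and $I=[T_1,M-T_1]$, and let $\|\cdot\|_I$ be the supremum norm on $I$. For a polynomial $\varphi$ of degree at most $\Lambda^{24}$, Markov's inequality gives
\begin{equation}\label{eq:markov}
\|\varphi'\|_I\le3\Lambda^{48}M^{-1}\|\varphi\|_I .
\end{equation}
In particular $\|\varphi\|_I$ is at most twice the maximum of $|\varphi|$ on $I\cap\Z$. The theorem follows quickly from the next lemma, which we prove afterwards.

\begin{Lemma}\label{lem:amplitude}
One has $\sum\|J_\alpha\|_I\ll\Lambda$, the sum being over all good roots. The part of this sum which comes from the simple roots of $P$ is $O(\Lambda^{-5/2})$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Let $a_0=\lfloor M/2\rfloor$ and $E=(J(a_0+i+j))_{0\le i,j<n}$. This is a non-singular integer matrix, so $\vol(E)\ge1$. From $c(a)=\E[C\ex_{-a}]$ we get $\|E\|_*\le\Lambda n$.

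Decompose $E$ according to \eqref{eq:J}. The roots which are not good contribute a matrix of rank at most $n/6$. The good simple roots contribute a matrix of trace norm $O(\Lambda^{-5/2}n)$. For the good multiple roots, of which there are at most $n/2$, expand $J_\alpha$ about $a_0$. The constant terms give a matrix of rank at most $n/2$. The matrix $((i+j)^l)_{0\le i,j<n}$ has trace norm at most $n(2n)^l$, so by \eqref{eq:markov} the higher terms have total trace norm $O(\Lambda^{49}\eps n)$. Lemma~\ref{lem:upper} with $\theta=\frac23$ now gives
\[
1\le\vol(E)^{1/n}\ll\Lambda^{2/3}\Lambda^{-5/6},
\]
which is false for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amplitude}]
We first construct a weight which isolates a good root $\alpha$. With $\beta$ as in (c) and $l_j=\lceil5S/j\rceil$, put
\[
\Psi_\alpha(x)=\prod_{\beta\ne\alpha}\frac{\ex(x)-\ex(\beta)}{\ex(\alpha)-\ex(\beta)}\;
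\prod_{1\le j\le2S}\bigg(\frac1{l_j}\sum_{0\le b<l_j}\ex\big(b(x-\alpha)\big)\bigg).
\]
This is a polynomial in $\ex(x)$ of degree at most $T=\Lambda^{26}n$, and $\Psi_\alpha(\alpha)=1$. By (c) the first product has modulus at most $\exp(2S\|x-\alpha\|)$. The $j$th factor of the second has modulus at most $\min(1,(2l_j\|x-\alpha\|)^{-1})$, which is less than $1/e$ if $j\le3S\|x-\alpha\|$. Hence $|\Psi_\alpha(x)|\le\exp(1-S\|x-\alpha\|)$.

Put $\chi_\alpha=|\Psi_\alpha|^2$. By (c) the good roots are at least $1/S$ apart, so $\sum_\alpha\chi_\alpha\ll1$. Since $\E|C^*|\le4\Lambda$, the numbers
\[
m_\alpha=\E\big[\chi_\alpha(|C|+|C^*|)\big],\qquad r_\alpha=\E\big[\chi_\alpha(|C|-C^*)_+\big]
\]
satisfy
\begin{equation}\label{eq:masses}
\sum_\alpha m_\alpha\ll\Lambda,\qquad\sum_\alpha r_\alpha\ll\Lambda^{-8}.
\end{equation}
Fix a good root $\alpha$, and for $a\in\Z$ put
\[
y(a)=\E\big[\chi_\alpha(x)C(x)\ex(-a(x-\alpha))\big].
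\]
Define $y^*(a)$ in the same way with $C^*$ in place of $C$. Both sequences are bounded by $m_\alpha$.

Write $\chi_\alpha(x)=\sum_{|b|\le T}\lambda_b\ex(b(x-\alpha))$. At every other root $\beta$ of $P$ the function $\chi_\alpha$ vanishes to an order exceeding $\deg J_\beta$. For $a\in I\cap\Z$ we therefore have
\begin{equation}\label{eq:y}
y(a)=\sum_b\lambda_b\,\ex\big(\alpha(a-b)\big)J(a-b)=\sum_b\lambda_bJ_\alpha(a-b).
\end{equation}
Now $\sum\lambda_b=1$, and $|\sum\lambda_bb^l|\le e^2T^l$ by Bernstein's inequality. By Taylor's formula and \eqref{eq:markov}, the right-hand side of \eqref{eq:y} is $J_\alpha(a)+O(\Lambda^{74}\eps\|J_\alpha\|_I)$. So $\|J_\alpha\|_I\ll m_\alpha$, and the first statement follows from \eqref{eq:masses}.

Next we show that $y^*$ varies slowly on both sides of the origin. On $\frac1M\Z/\Z$ the function $P(\ex(x))C(x)$ agrees with a trigonometric polynomial of degree at most $4\eps M$. Hence $\widetilde P(\ex(x))C^*(x)$ agrees with one of degree $O(\Lambda^{20}\eps M)$. If $l$ is the multiplicity of $\alpha$ in $\widetilde P$, then $\widetilde P(\ex(x))$ divides $(\ex(x-\alpha)-1)^l\chi_\alpha(x)$. So $(\ex(x-\alpha)-1)^l\chi_\alpha C^*$ agrees with a trigonometric polynomial of degree $O(\Lambda^{26}\eps M)$, which is less than $T_1$. This means that the $l$th differences of $y^*$ vanish on $I$ and on $-I$. On each of these intervals $y^*$ is thus a polynomial of degree less than $\Lambda^{24}$. With $R=\lceil\eps^{-1/4}\rceil$, \eqref{eq:markov} gives
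\begin{equation}\label{eq:flat}
y^*(\pm jT_1)=y^*(\pm T_1)+O(\Lambda^{-27}m_\alpha)\qquad(1\le j\le2R).
\end{equation}

We test against the following function, which is odd about $\alpha$:
\[
s(x)=\frac1R\sum_{j=1}^R\Big(\ex\big(-jT_1(x-\alpha)\big)-\ex\big(jT_1(x-\alpha)\big)\Big).
\]
Write $|s(x)|^2=\sum_{|j|\le2R}s_j\ex(-jT_1(x-\alpha))$. Then $s_0=2/R$, $s_j=s_{-j}$ and $\sum|s_j|\le4$. Since $s(\alpha)=0$, we have $\sum_{j>0}s_j=-1/R$. So \eqref{eq:flat} yields
\begin{equation}\label{eq:even}
\E\big[\chi_\alpha|C||s|^2\big]\le\sum_js_j\,y^*(jT_1)+4r_\alpha\ll\Lambda^{-27}m_\alpha+r_\alpha .
\end{equation}

Now let $\alpha$ be a simple root of $P$. Then $J_\alpha$ is a constant, and $y=J_\alpha$ on $I\cap\Z$ by \eqref{eq:y}. From the definition, $y(a-M)=\ex(-M\alpha)y(a)$. Hence
\[
\E[\chi_\alpha Cs]=\big(1-\ex(-M\alpha)\big)J_\alpha .
\]
By (d), the Cauchy--Schwarz inequality and \eqref{eq:even},
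\[
|J_\alpha|\ll\Lambda\big(\Lambda^{-13}m_\alpha+\sqrt{m_\alpha r_\alpha}\big).
\]
By \eqref{eq:masses} the sum of these bounds is $O(\Lambda^{-5/2})$.
\end{proof}

\part*{Part IV: Conclusion and open questions}

\section{Proof of the Main Theorem}

We return to the notation of Section~\ref{sec:reduction}. Let $g$ and $B$ be as in Proposition~\ref{prop:g}, and let $p$ be given by Theorem~\ref{thm:rational}. Let $Y$ be the corresponding box, with generators $t_1,\dots,t_D$ and height $H$; we may take $D\ge1$. We claim that
\begin{equation}\label{eq:claim}
L\ll D\log(DH\Lambda).
\end{equation}

Since $|Y|\le(3H)^D$, we may assume that $|Y|\le N$. Fix a prime $M$ between $\frac12e^\Lambda$ and $e^\Lambda$. Cut $\spec p$ at all gaps longer than $2\deg g$. The products of $g$ with the resulting pieces of $p$ have disjoint spectra, so we may replace $p$ by one piece. Then $\spec p$ has diameter at most $2N\deg g<M$. Thus reduction modulo $M$ is injective on $\spec p$, and also on $\spec g$.

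Put $\eps=\Lambda^{-300}$ and $\rho=\eps/(DH)$. Let $\Gamma$ be the set of residues $j\bmod M$ with $\|jt_i/M\|\le\rho$ for all $i$. Some translate of $[0,\rho]^D$ in $(\R/\Z)^D$ contains the point $(jt_i/M)_i$ for at least $\rho^DM$ residues $j$. Taking differences we get $|\Gamma|\ge\rho^DM$.

For a non-zero $j\in\Gamma$ we apply Theorem~\ref{thm:vanish} to the function $c$ with $C(x)=g(jx)$. It is non-zero on at most $2N+1\le\eps M$ residue classes. The two means in the theorem do not depend on $j$. They are Riemann sums for $\|g\|_1$ and for the integral in Proposition~\ref{prop:g}(3), whose integrands have Lipschitz constants $\exp(O(L^6))$. As $M\ge\frac12\exp(L^7)$, the required bounds hold. Finally, $\|jb/M\|\le\eps$ for all $b\in Y$. So we obtain the required recurrence by placing the coefficient $\hat p(b)$ at the absolutely least residue of $jb$.

The theorem shows that $\|ja/M\|\le2\eps$ for all $a\in\spec g$ and all $j\in\Gamma$, the case $j=0$ being trivial. By Parseval's identity,
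\[
M\,|\spec g|=\sum_{j\bmod M}\Big|\sum_{a\in\spec g}\ex(ja/M)\Big|^2\ge\tfrac14|\Gamma|\,|\spec g|^2 .
\]
Hence $N^{1/5}\le|\spec g|\le4\rho^{-D}$, which proves \eqref{eq:claim}.

Inserting the bounds for $D$ and $H$, and using $B\le L^2$, we get $L\ll B^3(\log L)^2$. Therefore
\[
\frac{L^{1/3}}{(\log L)^{2/3}}\ll B\ll1+\frac{k\log L}L ,
\]
and so $k\gg L^{4/3}(\log L)^{-5/3}$. Lemma~\ref{lem:model} changed the weight only by $2$, so the Main Theorem follows.\qed

\section{Consequences and open questions}

\subsection{Cosine polynomials}
If $2k+f\ge0$, then \eqref{eq:F} holds. The Main Theorem therefore applies to the problem of Belov and Konyagin without any monotonicity or sign condition.

\begin{Corollary}
Let the $c_a$ be integers with $\sum|c_a|=N\ge3$. Then
\[
-\min_x\sum_{a\ge1}c_a\cos ax\gg\frac{(\log N)^{4/3}}{(\log\log N)^{5/3}} .
\]
\end{Corollary}

\subsection{Theta blocks of given weight}
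A theta block of weight $k$ and length $N$ has $q$-order $(N+k)/12$. From \eqref{eq:old} one gets an upper bound for it which is exponential in $k$. The Main Theorem makes this bound subexponential.

\begin{Corollary}
The length and the $q$-order of a holomorphic theta block of weight $k\ge2$ are at most $\exp\big(O(k^{3/4}(\log k)^{5/4})\big)$.
\end{Corollary}

The constants are effective, but much too large to bear on the question, raised in \cite{GSZ}, of the largest $q$-order in weight $2$.

\subsection{The true order of $\wt(N)$}
Our exponent is $1+\frac13$ because the rank of the box in Theorem~\ref{thm:rational}, multiplied by the logarithm of its height, is $B^{3+o(1)}$. One factor $B$ comes from the number of rounds. If the height could be taken polynomial in $B$, the same proof would give the exponent $\frac32$. Reaching the upper bound in \eqref{eq:old} seems to need a different idea. \emph{Is it true that $\wt(N)=(\log N)^{3+o(1)}$?}

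\end{document}
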